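# A direct proof of the nonlinear Kreĭn resolvent formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Posilicano showed that a maximal monotone boundary relation for a semibounded symmetric operator defines a maximal monotone operator whose resolvent is given by a nonlinear Kreĭn formula. We give a short direct proof. One linear substitution reduces the resolvent equation to an inclusion in the boundary space. In a suitable inner product, this inclusion is the one solved by Minty's theorem. The proof needs no nonlinear resolvent identity, no reconstruction of an operator from its resolvents, and no theorem on sums of monotone operators.

## 1. The theorem

All Hilbert spaces are real, and operators are identified with their graphs. A relation $T\subset K\times K$ in a Hilbert space $K$ is *monotone* if $\langle x-x',y-y'\rangle\ge0$ for all $(x,y),(x',y')\in T$. It is *maximal monotone* if, in addition, it has no proper monotone extension. As in [P], an operator $A$ is *maximal monotone of type $\lambda_\circ$* if $A+\lambda_\circ$ is monotone and $A+\lambda$ is onto for every $\lambda>\lambda_\circ$.

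Let $H$ and $\mathfrak h$ be Hilbert spaces, with inner products $\langle\cdot,\cdot\rangle$ and $[\cdot,\cdot]$ and norms $\|\cdot\|$ and $|\cdot|$. Let $A_\circ\ge-\omega$ be self-adjoint in $H$. Let
$$\tau:D(A_\circ)\to\mathfrak h$$
be linear, continuous in the graph norm, and onto, with kernel dense in $H$. The symmetric operator under study is $S=A_\circ|_{\ker\tau}$. In [P], $A_\circ$ is the Friedrichs extension of $S$, but the theorem does not need this assumption.

Fix $\lambda_\circ>\omega$. For $\lambda>\omega$ define the bounded operators
$$R_\lambda=(A_\circ+\lambda)^{-1},\qquad G_\lambda=(\tau R_\lambda)^*:\mathfrak h\to H,\qquad G=G_{\lambda_\circ}.$$

**Theorem** (Posilicano [P, Theorem 3.4]). *Let $\Theta\subset\mathfrak h\times\mathfrak h$ be maximal monotone. Then*
$$D(A_\Theta)=\{v+G\xi:\ v\in D(A_\circ),\ (\xi,\tau v)\in\Theta\},\qquad A_\Theta(v+G\xi)=A_\circ v-\lambda_\circ G\xi$$
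*defines a single-valued maximal monotone operator of type $\lambda_\circ$. For every $\lambda>\lambda_\circ$, the relation*
$$M^\Theta_\lambda=\Theta+(\lambda-\lambda_\circ)G^*G_\lambda$$
*is maximal monotone, its inverse is a single-valued map defined on all of $\mathfrak h$, and*
$$(A_\Theta+\lambda)^{-1}=R_\lambda+G_\lambda\,(M^\Theta_\lambda)^{-1}\circ G_\lambda^*.\tag{K}$$

We use one fact about monotone relations. It is classical, and the appendix proves it for completeness.

**Minty's theorem** [M]. *A monotone relation $T$ in a Hilbert space is maximal if and only if $T+1$ is onto. In that case $g\in x+Tx$ has exactly one solution $x$ for each $g$.*

## 2. Previous work and what is new

The theorem is Posilicano's, and the proof in [P] is the only one I know of. It starts from the right side of (K) and works back to the operator in four stages:

1. For an abstract family of relations $M_\lambda$, it shows that the candidate resolvents are monotone and injective and satisfy the two-parameter nonlinear resolvent identity [P, Lemma 3.1].
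2. It reconstructs an operator from this family of maps [P, Corollary 3.2].
3. It verifies the hypotheses for $M_\lambda^\Theta$, using a coercivity estimate, Minty's theorem, and the perturbation theorem [B, Lemme 2.4] for sums of monotone operators [P, Lemma 3.3].
4. It shows that the boundary datum of a vector in the domain is independent of $\lambda$, and then computes the domain and the action of the operator.

**What is new here is the proof.** We start from the operator and solve $(A_\Theta+\lambda)u=f$ for one fixed $\lambda$. Formula (K) turns out to be an identity of relations that holds for an *arbitrary* set $\Theta$ and follows from a single linear substitution. Together with a one-line Green identity, this replaces stages 1, 2 and 4. From stage 3 we keep the elementary coercivity estimate, which we reprove. A change of inner product removes the perturbation theorem.

The individual devices have precedents. Reduction to the boundary is the usual route to Kreĭn's formula in the linear theory; see [DM]. Trostorff [T] uses a Green identity to check monotonicity in the related nonlinear theory for skew-symmetric operators. The change of inner product is standard in optimization; see [CV, Lemma 3.7]. No result from these papers or from [P] is used below.

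## 3. The proof

Put $B=A_\circ+\lambda_\circ$, so that $G^*B=\tau$.

### Step 1. The operator is well defined and monotone

For $v,w\in D(A_\circ)$ and $\xi\in\mathfrak h$ we have the Green identity
$$\langle Bw,\,v+G\xi\rangle=\langle w,Bv\rangle+[\tau w,\xi].\tag{1}$$
Suppose $v+G\xi=0$. By (1), $Bv$ is orthogonal to the dense set $\ker\tau$, so $v=0$. By (1) again, $\xi$ is orthogonal to $\operatorname{ran}\tau=\mathfrak h$, so $\xi=0$. Thus the decomposition $u=v+G\xi$ is unique and $A_\Theta$ is single-valued.

By definition, $(A_\Theta+\lambda_\circ)u=Bv$. For $u=v+G\xi$ and $u'=v'+G\xi'$ in $D(A_\Theta)$, identity (1) gives
$$\langle Bv-Bv',\,u-u'\rangle=\langle v-v',B(v-v')\rangle+[\tau v-\tau v',\,\xi-\xi'].\tag{2}$$
Both terms on the right are nonnegative, so $A_\Theta+\lambda_\circ$ is monotone.

### Step 2. Reduction to the boundary

Fix $\lambda>\lambda_\circ$ and put $t=\lambda-\lambda_\circ$ and $M=tG^*G_\lambda$. Since $G_\lambda^*=G^*BR_\lambda=G^*(1-tR_\lambda)$, we have
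$$G_\lambda=(1-tR_\lambda)G,\qquad M=tG^*(1-tR_\lambda)G=tG_\lambda^*G.\tag{3}$$
For $u=v+G\xi$, the equation $(A_\Theta+\lambda)u=f$ means
$$(A_\circ+\lambda)v+tG\xi=f\qquad\text{and}\qquad(\xi,\tau v)\in\Theta.$$
The first condition is equivalent to $v=R_\lambda(f-tG\xi)$. For this $v$, (3) gives $u=R_\lambda f+G_\lambda\xi$ and $\tau v=G_\lambda^*f-M\xi$. So the solutions of $(A_\Theta+\lambda)u=f$ are exactly the vectors
$$u=R_\lambda f+G_\lambda\xi\qquad\text{with}\qquad G_\lambda^*f\in(\Theta+M)\xi.\tag{4}$$

### Step 3. Solving the boundary inclusion

The operator $G^*=\tau B^{-1}$ is onto, so the open mapping theorem gives $c>0$ with $\|G\xi\|\ge c|\xi|$ for all $\xi$. Also $\|tR_\lambda\|\le t/(\lambda-\omega)<1$. By (3), the bounded operator $M$ is symmetric and
$$[M\xi,\xi]\ge t\,(1-\|tR_\lambda\|)\,c^2|\xi|^2.$$
Hence $M$ is invertible, and $[\xi,\zeta]_M=[M\xi,\zeta]$ is an equivalent inner product on $\mathfrak h$.

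Since $[M^{-1}\eta,\xi]_M=[\eta,\xi]$, the linear bijection $(\xi,\eta)\mapsto(\xi,M^{-1}\eta)$ matches the monotone relations for $[\cdot,\cdot]$ with those for $[\cdot,\cdot]_M$. Thus $M^{-1}\Theta$ is maximal monotone for $[\cdot,\cdot]_M$. By Minty's theorem, for each $g\in\mathfrak h$ there is exactly one $\xi$ with
$$M^{-1}g\in\xi+M^{-1}\Theta\xi,\qquad\text{that is,}\qquad g\in(\Theta+M)\xi.$$

So the inverse of $M_\lambda^\Theta=\Theta+M$ is single-valued and everywhere defined. By (4), $A_\Theta+\lambda$ is onto and its inverse is given by (K). With Step 1, this shows that $A_\Theta$ is maximal monotone of type $\lambda_\circ$.

Finally, the same argument with $M+1$ in place of $M$ shows that $\Theta+M+1$ is onto. Hence the monotone relation $\Theta+M$ is maximal. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

**(a) Arbitrary relations.** The uniqueness of the decomposition, identity (2), and Step 2 use no property of $\Theta$. Step 2 also does not use $t>0$. So (K) holds as an identity of relations for every $\Theta\subset\mathfrak h\times\mathfrak h$ and every $\lambda>\omega$. Taking $w\in\ker\tau$ in (1) gives $A_\Theta\subset S^*$. By uniqueness of the decomposition, $S\subset A_\Theta$ if and only if $(0,0)\in\Theta$.

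**(b) Subdifferentials.** The companion result [P, Theorem 4.2] follows quickly.

*Let $\varphi$ be proper and convex, with $\Theta=\partial\varphi$ maximal monotone, and suppose $\operatorname{ran}G\cap D(B^{1/2})=\{0\}$. Put*
$$\Phi(v+G\xi)=\tfrac12\|B^{1/2}v\|^2+\varphi(\xi)\qquad(v\in D(B^{1/2}),\ \xi\in\mathfrak h),$$
*and $\Phi=+\infty$ elsewhere. Then $A_\Theta+\lambda_\circ=\partial\Phi$.*

*Proof.* Let $u=v+G\xi\in D(A_\Theta)$, and let $u'=v'+G\xi'$ with $v'\in D(B^{1/2})$. As in [P],
$$\langle Bv,u'-u\rangle=\langle B^{1/2}v,B^{1/2}(v'-v)\rangle+[\tau v,\xi'-\xi]\le\Phi(u')-\Phi(u).$$
So the monotone relation $\partial\Phi$ extends $A_\Theta+\lambda_\circ$. The latter is maximal, so they are equal. ∎

**(c) Minty's theorem cannot be avoided.** Take $H=L^2((0,\infty);\mathfrak h)$, let $A_\circ=-d^2/dx^2$ with the Dirichlet condition, and let $\tau v=v'(0)$. Then $G_\lambda\xi=e^{-\sqrt\lambda x}\xi$ and $M=\sqrt\lambda-\sqrt{\lambda_\circ}$. For $\lambda_\circ=1$ and $\lambda=4$, the theorem asserts that $\Theta+1$ is onto for every maximal monotone $\Theta$. Every proof must therefore use or reprove Minty's theorem.

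## Appendix. Proof of Minty's theorem

This is the classical finite-intersection argument, in the tradition of [M] and [DF]. The separation step is that of [FGH].

If two pairs $(x,y),(x',y')$ of a monotone relation satisfy $x+y=x'+y'$, then
$$0\le\langle x-x',y-y'\rangle=-\|x-x'\|^2,$$
so the pairs coincide. This proves uniqueness. It also shows that no pair can be added to $T$ when $T+1$ is onto.

Now let $T$ be maximal monotone, and fix $g$. For $(a,b)\in T$ put
$$q_{a,b}(x)=\langle x-a,\,x+b-g\rangle.$$
It suffices to find $x$ with $q_{a,b}(x)\le0$ for all $(a,b)\in T$, because maximality then gives $(x,g-x)\in T$. Each $q_{a,b}$ is convex. For $\varepsilon>0$, the set $\{q_{a,b}\le\varepsilon\}$ is a closed ball and so is weakly compact. It therefore suffices to solve each finite system $q_{a_i,b_i}(x)\le\varepsilon$, $1\le i\le n$.

Suppose such a system has no solution. Then the convex set
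$$C=\{s\in\mathbb R^n:\ \text{there is an }x\text{ with }q_{a_i,b_i}(x)\le s_i\text{ for all }i\}$$
does not contain $(\varepsilon,\dots,\varepsilon)$. Separation in $\mathbb R^n$ gives $p\ne0$ with $p\cdot s\ge\varepsilon\sum_ip_i$ on $C$. Since $C$ is stable under increasing coordinates, all $p_i\ge0$, and we may assume $\sum_i p_i=1$. Thus $\sum_ip_iq_{a_i,b_i}(x)\ge\varepsilon$ for every $x$. But at $x=\sum_ip_ia_i$,
$$\sum_ip_iq_{a_i,b_i}(x)=\sum_ip_i\langle x-a_i,b_i\rangle=-\frac12\sum_{i,j}p_ip_j\langle a_i-a_j,b_i-b_j\rangle\le0,$$
a contradiction. ∎
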